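\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\Box$}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}

\title{On a Short Proof that Moments Determine\\ the Center Sets of ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A theorem of A.~Brudnyi describes the centers in a holomorphic family of
equations $v'=\sum a_j(x)v^{j+1}$, with polynomial or trigonometric
coefficients, by continuous functions of finitely many moments on each compact
set of parameters. We give a short proof. Its main step, which uses only
elementary function theory of one variable, shows that equal moments force the
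monodromy matrices of the associated triangular linear systems to be
conjugate. An example shows that they need not be equal, which corrects an
intermediate statement of the original proof.
\end{abstract}

\section{Introduction.}
We study the equation
\begin{equation}\label{ode}
\frac{dv}{dx}=\sum_{j=1}^{\infty}a_j(x)\,v^{j+1},\qquad 0\le x\le T.
\end{equation}
Here $a=(a_1,a_2,\dots)$ ranges over the space $X$ of sequences of complex
functions $a_j\in L^\infty[0,T]$ with $\sup_j\|a_j\|_\infty^{1/j}<\infty$.
For small $r\in\Co$ the solution $v(x;r)$ with $v(0;r)=r$ exists on $[0,T]$,
is holomorphic in $r$, and is $O(r)$ uniformly in $x$. If $v(T;r)\equiv r$,
then $a$ is called a {\em center}. We write ${\cal C}$ for the set of centers.

Let $U\subset\Co^k$ be a domain and let
\begin{equation}\label{family}
A:U\to X,\qquad A(w)=(a_1(w,\cdot),a_2(w,\cdot),\dots),
\end{equation}
be a holomorphic family, meaning that each component is a holomorphic map into
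$L^\infty[0,T]$. The motivating example is Poincar\'e's Center-Focus problem.
In polar coordinates, a small polynomial perturbation of a rotation of the
plane by nonlinear terms takes the form (\ref{ode}), with trigonometric
polynomials $a_j$, and $w$ lists the coefficients of the perturbation.
Brudnyi [Br1] described the set ${\cal C}_A:=A^{-1}({\cal C})$ in terms of
moments of the $a_j$. Our purpose is to prove his theorem by simpler means.

\section{Formulation of Main Results.}
{\bf 2.1. A Linear Description of Centers.}
The {\em iterated integrals} of $a\in X$ are
$$
I_{j_1,\dots,j_k}(a):=\int_{0\le x_1\le\dots\le x_k\le T}
a_{j_k}(x_k)\cdots a_{j_1}(x_1)\,dx_1\cdots dx_k,\qquad k\ge1.
$$
If all of them vanish, $a$ is called a {\em universal center}. Let ${\cal U}$
be the set of such $a$, and let ${\cal U}_A:=A^{-1}({\cal U})$.

Both kinds of centers are detected by linear systems, cf.\ [Br2]. Given a
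tuple $B=(B_1,\dots,B_n)$ of strictly upper triangular complex matrices of the
same size, define the {\em monodromy} $M_B(a):=Y(T)$, where
\begin{equation}\label{linear}
Y'=\Big(\sum_{j=1}^n a_j(x)B_j\Big)Y,\qquad Y(0)=\Id.
\end{equation}
Picard iteration terminates, so the entries of $M_B(a)-\Id$ are linear
combinations of iterated integrals. We need two choices of $B$.
\begin{itemize}
\item[(L1)] If the matrix of the system has $a_{j_k},\dots,a_{j_1}$ just above
the diagonal and zeros elsewhere, then the upper right entry of $M_B(a)$ is
$I_{j_1,\dots,j_k}(a)$.
\item[(L2)] The powers $y_s:=v(x;r)^s$, $1\le s\le n+1$, satisfy
$$
y_s'=s\sum_{j=1}^{n+1-s}a_jy_{s+j}+O(r^{n+2}).
$$
Without the error term this is a system (\ref{linear}); call its monodromy
$M_n(a)$. By variation of constants, $M_n(a)$ sends the column
$(r^s)_{s}$ to $(v(T;r)^s)_{s}+O(r^{n+2})$. Hence $a\in{\cal C}$ if and only if
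$M_n(a)=\Id$ for all $n$.
\end{itemize}

\noindent{\bf 2.2. Moments.}
Put $\widetilde a_j(x):=\int_0^xa_j(t)\,dt$. The {\em moments} are the
functions
$$
m(a)=\int_0^T\widetilde a_{j_1}^{\,n_1}\cdots\widetilde a_{j_k}^{\,n_k}\,
a_{j_{k+1}}\,dx,\qquad a\in X,
$$
with arbitrary positive integer indices and exponents. It does not matter
whether $k=0$ is allowed, since $\widetilde a_j(T)$ is determined by the
moments $\widetilde a_j(T)^2/2$ and $\widetilde a_j(T)^3/3$. Thus $a$ and $b$
have the same moments exactly when, for every $n$, each holomorphic polynomial
1-form on $\Co^n$ has equal integrals over the paths
$(\widetilde a_1,\dots,\widetilde a_n)$ and
$(\widetilde b_1,\dots,\widetilde b_n)$. Writing a moment as a multiple
integral and ordering the variables, we see that it is a sum of iterated
integrals.

\medskip
\noindent{\bf 2.3. Main Result.}
Let ${\cal E}$ be the complex linear span of the functions $x^k$, $k\ge0$, and
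$e^{2\pi ikx/T}$, $k\in\Z$. It is closed under taking primitives.

\begin{Th}\label{main}
Suppose that all coefficients $a_j(w,\cdot)$ in (\ref{family}) lie in
${\cal E}$, and let $K\subset U$ be compact. Then one can find moments
$m_1,\dots,m_N$ and continuous functions $F_1,\dots,F_N$ on $\Co^N$ such that
the map $\mu:=(m_1\circ A,\dots,m_N\circ A)$ satisfies
\begin{align*}
{\cal C}_A\cap K&=\{w\in K:\ F_1(\mu(w))=\dots=F_N(\mu(w))=0\},\\
{\cal U}_A\cap K&=\{w\in K:\ \mu(w)=0\}.
\end{align*}
\end{Th}

\begin{Rem}
{\rm (1) This contains [Br1, Theorem 2.1], where $U$ is Stein and each
coefficient is a polynomial or a trigonometric polynomial. We also allow sums
of the two.

(2) The proof in [Br1] uses polynomially convex hulls, triangulation and
normalization of complex curves, the theorems of Remmert and Levi, and a
topological group of paths. None of these is needed here. Two intermediate
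statements of that proof fail, see Remark \ref{examples}, and we know of no
other proof. The closest later results concern the {\em vanishing} of the
moments of one path: see [P] for rational functions, [CGM] for real
polynomials and trigonometric polynomials, and [Br3] for analytic paths with
polynomially convex image. We do not use them.

(3) The ingredients of our proof have classical sources. Inverse branches of
one coordinate are a standard tool in moment problems [PRY], [P]. Lemma
\ref{average}(c) is Dedekind's argument with the discriminant of the trace
form. The underlying idea, that polynomials approximate the holomorphic
functions on a piece of a curve up to conditions at isolated points, goes back
to Wermer [W] and Bishop [Bi]. Equation (\ref{floquet}) is a Floquet
reduction. The passage to finitely many moments in Section 4 follows [Br1].

(4) It suffices to assume that $a_j(w,x)$ is holomorphic in $w$ for each $x$.
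Indeed, ${\cal E}$ is a countable union of finite-dimensional spaces.
Membership in such a space, and coordinates on it, are expressed by finite
linear combinations of point values. By Baire's theorem and the identity
theorem, $w\mapsto a_j(w,\cdot)$ is then a holomorphic map into one of these
spaces.}
\end{Rem}

\section{Conjugacy by Moments.}
{\bf 3.1. Auxiliary Results.}
Rescaling $x$, we assume that $T=2\pi$. First we extend a path to a plane
domain which is a finite branched covering of a disk.

\begin{Lm}\label{domain}
Let $\gamma(x)=\sum_{k\ge1}p_kx^k+\sum_{k\in\Z}q_ke^{ikx}$ be a nonconstant
finite sum with $p_k,q_k\in\Co^n$. Let $\ell$ be a linear functional on
$\Co^n$ which vanishes at none of the nonzero $p_k,q_k$, and let
$D=\{|\lambda|<R\}$ contain $\ell(\gamma([0,2\pi]))$. Then there are a domain
$\Omega\subset\Co$, a smooth path $c:[0,2\pi]\to\Omega$ and a holomorphic map
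$\Gamma:\Omega\to\Co^n$ such that $\gamma=\Gamma\circ c$ and
\begin{itemize}
\item[(a)] $f:=\ell\circ\Gamma$ is a proper map $\Omega\to D$;
\item[(b)] a holomorphic 1-form on $\Omega$ with zero integral over $c$ is
exact.
\end{itemize}
\end{Lm}
{\bf Proof.}
If all $p_k$ vanish, put $\Gamma(z):=\sum q_kz^{\pm k}$ and
$c(x):=e^{\pm ix}$, choosing the sign so that $\Gamma$ has a pole at $\infty$.
Otherwise put $\Gamma(z):=\gamma(z)$ and $c(x):=x$. In both cases $\Gamma$ and
$f$ have the same poles in $\Co$. The only possible one is $0$, and if it
occurs then $c$ is the unit circle. Let $\Omega$ be the component of
$\{z\in\Co:|f(z)|<R\}$ containing $c$.

(a) Since $|f|=R$ on $\partial\Omega$, it is enough to show that $\Omega$ is
bounded. In the first case this holds because $f(\infty)=\infty$. In the
second, $f(z)=Q(z)+L(e^{iz})$, where $Q$ is a nonconstant polynomial and $L$ is
a Laurent polynomial. If the connected set $\Omega$ were unbounded, it would
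contain points $z_k\to\infty$ and $z_k+\zeta_k$ with $|\zeta_k|=1$. As $f$ is
bounded at these points and $Q(z_k+\zeta_k)/Q(z_k)\to1$, we would get
$$
L(e^{iz_k})\to\infty,\qquad L(e^{i\zeta_k}e^{iz_k})/L(e^{iz_k})\to1.
$$
Along a subsequence, $\zeta_k\to\zeta$ and $e^{iz_k}$ tends to a pole of $L$,
either $0$ or $\infty$. There $L(u)\sim{\rm const}\cdot u^d$ with an integer
$d\ne0$. Hence $e^{id\zeta}=1$, so $|d|\in2\pi\Z$. This is impossible because
$\pi$ is irrational.

(b) Take a closed path in $\Omega$. If $0$ is a pole, subtract a multiple of
$c$ from it, so that the resulting cycle $\sigma$ winds around no pole of $f$.
A component of $\Co\setminus\sigma$ with nonzero winding number is bounded,
contains no pole, and has its boundary in $\Omega$. By the maximum principle
it lies in $\Omega$. Thus $\sigma$ is homologous to zero in $\Omega$, and by
Cauchy's theorem a form as in (b) has no periods.\qed

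\medskip
Now let $\Omega$ be a disjoint union of two plane domains, and let
$\Gamma:\Omega\to\Co^n$ be holomorphic with $f=\ell\circ\Gamma:\Omega\to D$
proper. Then $f$ is a finite branched covering, and each fibre of $\Gamma$
lies in a fibre of $f$. For a function $h$ define
$$
\av h(z):=\mbox{the arithmetic mean of $h$ over }
\{y\in\Omega:\Gamma(y)=\Gamma(z)\}.
$$
We use this formula only outside the set $Z$ of the next lemma.

\begin{Lm}\label{average}
There are a holomorphic function $\Delta\not\equiv0$ on $D$, polynomials
$g_1,\dots,g_s$ in the components of $\Gamma$, and a closed discrete set
$Z\subset\Omega$, consisting of whole fibres of $f$ and containing the zeros
of $\Delta(f)\,df$, such that for every holomorphic $h$ on $\Omega$:
\begin{itemize}
\item[(a)] on $\Omega\setminus Z$ the function $\av h$ is holomorphic and
$d\av h/df=\av{dh/df}$;
\item[(b)] $\av h$ extends holomorphically to $\Omega$, and the extension
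vanishes on every fibre of $f$ on which $h$ vanishes;
\item[(c)] $\Delta(f)\av h=\sum_j\psi_j(f)\,g_j$ for some holomorphic
functions $\psi_j$ on $D$.
\end{itemize}
\end{Lm}
{\bf Proof.}
The trace $(\tr h)(\lambda):=\sum_{f(y)=\lambda}h(y)$, counted with
multiplicities, is holomorphic on $D$. Choose a regular value $\lambda_0$ of
$f$ for which the set $S_\lambda:=\Gamma(f^{-1}(\lambda))$ has the largest
possible number $s$ of points. Take polynomials $P_1,\dots,P_s$ on $\Co^n$
which restrict on $S_{\lambda_0}$ to the indicator functions of its points,
and put
$$
g_j:=P_j\circ\Gamma,\qquad \Delta:=\det\big(\tr(g_jg_k)\big)_{j,k=1}^s.
$$
At $\lambda_0$ this matrix is diagonal with positive diagonal entries, so
$\Delta\not\equiv0$. Let $Z$ be the preimage under $f$ of the zeros of
$\Delta$ and the critical values of $f$. For $\lambda\in D\setminus f(Z)$ the
$P_j$ are linearly independent on $S_\lambda$. By the maximality of $s$, the
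set $S_\lambda$ then has exactly $s$ points, and the $P_j$ form a basis of the
functions on it.

(a) Let $y_1,\dots,y_d$ be the inverse branches of $f$ near such a $\lambda$,
and partition them according to the values $\Gamma(y_j(\lambda))$. A small
change of $\lambda$ can only refine the partition, and the number of blocks
remains $s$. So the partition is locally constant, and $\av h\circ y_j$ is the
mean of a fixed set of functions $h\circ y_k$. Differentiating in $\lambda$
gives (a).

(b) We have $|\av h(z)|\le\max\{|h(y)|:f(y)=f(z)\}$. Since $f$ is proper, the
right side is locally bounded on $\Omega$, and it tends to $0$ as $z$
approaches a fibre on which $h$ vanishes. Apply Riemann's theorem on removable
singularities.

(c) By the basis property, $\av h=\sum_j\varphi_j(f)g_j$ on
$\Omega\setminus Z$ for some functions $\varphi_j$. Multiply by $g_k$ and sum
over a fibre of $f$. As $g_k$ is constant on the fibres of $\Gamma$, we obtain
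$\tr(hg_k)=\sum_j\varphi_j\tr(g_jg_k)$. By Cramer's rule,
$\psi_j:=\Delta\varphi_j$ extends holomorphically to $D$.\qed

\medskip
\noindent{\bf 3.2. The Conjugacy Theorem.}
The main step towards Theorem \ref{main} is the following result.

\begin{Th}\label{conj}
Let $a,b\in X$ have components in ${\cal E}$ and the same moments. Then for
every $B$ as in (\ref{linear}) the matrices $M_B(a)$ and $M_B(b)$ are
conjugate.
\end{Th}

Only $\Id$ is conjugate to $\Id$. So (L2) gives the first assertion of the
next corollary. The second follows from (L1) with $b=0$, and from the fact
that moments are sums of iterated integrals.

\begin{Cor}\label{centers}
Let $a,b\in X$ have components in ${\cal E}$. If they have the same moments
and $a\in{\cal C}$, then $b\in{\cal C}$. Also, $a\in{\cal U}$ if and only if
all moments of $a$ vanish.\qed
\end{Cor}

\noindent{\bf Proof of Theorem \ref{conj}.}
Put $\gamma_1:=(\widetilde a_1,\dots,\widetilde a_n)$ and
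$\gamma_2:=(\widetilde b_1,\dots,\widetilde b_n)$. We may assume that both
paths are nonconstant, because replacing a constant path by
$(\sin x,0,\dots,0)$ changes neither its integrals of polynomial forms nor its
monodromy. Apply Lemma \ref{domain} to both paths, with the same $\ell$ and
$D$. On the disjoint union $\Omega$ of the two domains we get a map
$\Gamma=(\Gamma_1,\dots,\Gamma_n)$ and paths $c_1,c_2$ with
$\gamma_\nu=\Gamma\circ c_\nu$. Lemma \ref{average} applies to $\Omega$ and
$\Gamma$.

Call a holomorphic function on $\Omega$ {\em invariant} if it is constant on
the fibres of $\Gamma$ in $\Omega\setminus Z$. Call a holomorphic 1-form
$\eta$ on $\Omega$ invariant if $\eta/df$ is constant on these fibres.
Invariant forms are a module over the algebra of invariant functions. They
include the forms $d\Gamma_j$, by Lemma \ref{average}(a).

\begin{Lm}\label{transfer}
Every invariant form $\eta$ satisfies $\int_{c_1}\eta=\int_{c_2}\eta$.
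\end{Lm}
{\bf Proof.}
Let $Z'$ be the union of $Z$ and the fibres of $f$ through the endpoints of
$c_1$ and $c_2$. At each point of a closed discrete subset of a plane domain
one may prescribe finitely many Taylor coefficients of a holomorphic function
[R, Theorem 15.13]. So there is a holomorphic $H$ on $\Omega$ such that $H=0$
on $Z'$ and $\eta-dH$ vanishes at each point of $Z$ to at least the order of
$\Delta(f)\,df$. That is,
$$
\eta=dH+\Delta(f)\,h\,df
$$
with $h$ holomorphic on $\Omega$. Divide by $df$ and average. Since $\eta$ is
invariant, Lemma \ref{average} gives
$$
\eta=d\av H+\sum_j\psi_j(f)\,g_j\,df.
$$
The function $\av H$ vanishes on $Z'$, so the first term has zero integral
over both paths. If the $\psi_j$ are replaced by their Taylor polynomials at
$0$, the sum becomes the pullback by $\Gamma$ of a polynomial form. Its
integrals over $c_1$ and $c_2$ then agree by hypothesis. The Taylor
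polynomials converge uniformly on compact subsets of $D$, and the lemma
follows.\qed

\medskip
Denote the common integral by $\Lambda(\eta)$. Fix an invariant form $\theta$
with $\Lambda(\theta)=1$; if $\Lambda\equiv0$, take $\theta=0$. For invariant
$\eta$, the form $\eta-\Lambda(\eta)\theta$ has zero integral over both paths.
By Lemma \ref{domain}(b) it has a primitive on $\Omega$, and by Lemma
\ref{average} the average of this primitive is again a primitive. Thus every
invariant form can be written as
\begin{equation}\label{split}
\eta=dH+\kappa\theta,\qquad\kappa\in\Co,
\end{equation}
where $H$ is invariant and $H(c_\nu(2\pi))=H(c_\nu(0))$ for $\nu=1,2$.

Put $\omega:=\sum_jB_j\,d\Gamma_j$. We construct an upper triangular matrix
$G$ of invariant functions with ones on the diagonal, and a constant strictly
upper triangular matrix $C$, such that
\begin{equation}\label{floquet}
dG+GC\,\theta=\omega\,G.
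\end{equation}
For $p<q$, the $(p,q)$ entry of this equation reads
$$
dG_{pq}+C_{pq}\theta=\omega_{pq}+
\sum_{p<t<q}\big(\omega_{pt}G_{tq}-G_{pt}C_{tq}\theta\big).
$$
The right side involves only entries of $G$ and $C$ closer to the diagonal. By
induction on $q-p$ it is a known invariant form, and (\ref{split}) supplies
$G_{pq}$ and $C_{pq}$. The matrix $G$ so obtained takes one and the same value
$G_\nu$ at the two ends of $c_\nu$.

By (\ref{floquet}), the invertible matrix
$$
Y_\nu(x):=G(c_\nu(x))\exp\Big(C\int_0^xc_\nu^*\theta\Big)
$$
solves the differential equation in (\ref{linear}), for $a$ when $\nu=1$ and
for $b$ when $\nu=2$. The monodromy equals $Y_\nu(2\pi)Y_\nu(0)^{-1}$.
Therefore
$$
M_B(a)=G_1e^{\Lambda(\theta)C}G_1^{-1},\qquad
M_B(b)=G_2e^{\Lambda(\theta)C}G_2^{-1},
$$
and the two matrices are conjugate.\qed

\begin{Rem}\label{examples}
{\rm The following examples are not needed for the proof.

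(1) Conjugacy cannot be improved to equality. Let $a$ and $b$ be the members
$w=1$ and $w=-1$ of the family $(w\cos x,\,2\cos2x,\,0,\dots)$. The closed
paths $(\pm\sin x,\sin2x)$ differ by the shift $x\mapsto x+\pi$, so $a$ and
$b$ have the same moments. The function
$$
J(a):=\int_0^{2\pi}\Big(\int_0^x\widetilde a_1a_2\,dt\Big)\,
\widetilde a_1^{\,2}a_2\,dx
$$
is a sum of iterated integrals. We have $J(b)=-J(a)$, while
$$
J(a)=\int_0^{2\pi}\Big(\cos x-\frac{\cos3x}{3}-\frac23\Big)
\Big(\cos2x-\frac{\cos4x}{2}-\frac12\Big)dx=\frac{2\pi}{3}.
$$
So the moments do not determine the iterated integrals, contrary to
[Br1, Theorem 3.5 and Proposition 4.1].

(2) The bounded domain of Lemma \ref{domain} replaces the closed complex curve
of [Br1, Lemma 4.2], which need not exist. Let
$\gamma(z)=(z+e^{-iz}-1,\,e^{iz}-1)$. By Hadamard's factorization theorem, for
each $t\in\Co$ the equation $z+e^{-iz}=t$ has infinitely many roots $z_k$, and
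$e^{iz_k}=1/(t-z_k)\to0$. Hence a closed analytic subset of $\Co^2$ containing
$\gamma(\Co)$ contains every line $\{t-1\}\times\Co$, and so equals $\Co^2$.}
\end{Rem}

\section{Proof of Theorem \ref{main}.}
We use the standard Noetherian property of analytic sets [Ch, \S5.7]: given
any family of holomorphic functions on a complex manifold and a compact
subset, some finite subfamily has the same common zeros in that subset.

Apply it, with $m$ running over all moments, to the functions $m(A(w))$ on
$K\subset U$ and to the functions $m(A(w))-m(A(w'))$ on
$K\times K\subset U\times U$. We obtain moments $m_1,\dots,m_N$, $N\ge1$, such
that for $w,w'\in K$:
\begin{itemize}
\item[(1)] $\mu(w)=0$ if and only if all moments of $A(w)$ vanish;
\item[(2)] $\mu(w)=\mu(w')$ if and only if $A(w)$ and $A(w')$ have the same
moments.
\end{itemize}
By (1) and Corollary \ref{centers}, ${\cal U}_A\cap K$ is the zero set of
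$\mu$ in $K$.

By (L2) the set ${\cal C}_A$ is closed in $U$, so $S:=\mu({\cal C}_A\cap K)$
is compact. By (2) and Corollary \ref{centers}, a point $w\in K$ lies in
${\cal C}_A$ if and only if $\mu(w)\in S$. It remains to take each $F_n$ to be
the distance to $S$, or the constant $1$ if $S$ is empty.\qed

\end{document}
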